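# Positivstellensätze and Hilbert's seventeenth problem for the quantum complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A=\mathbb C\langle x,x^*\mid xx^*=qx^*x\rangle$, where $q>0$ and $q\ne1$. We remove the ellipticity and degree hypotheses from the strict Positivstellensatz of Cimprič, Savchuk and Schmüdgen, and extend it to matrices. We determine exactly which elements of $\mathcal A$ are sums of hermitian squares in its skew field of fractions; all positive elements are. Finally, we exhibit a positive quartic for which no denominator can certify positivity, so strictness is necessary in the first result.

## 1. Known and new results

A densely defined operator $X$ is *$q$-normal* if $\mathcal D(X)=\mathcal D(X^*)$ and $\|X^*\xi\|=q^{1/2}\|X\xi\|$ on this domain. Put $\mathcal D^\infty(X)=\bigcap_n\mathcal D(X^n)$. A hermitian $f\in M_d(\mathcal A)$ is *positive* if $\langle f(X,X^*)\xi,\xi\rangle\ge0$ for all $q$-normal $X$ and all $\xi\in\mathcal D^\infty(X)^d$.

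For a $*$-ring $\mathcal R$, let $\Sigma_d(\mathcal R)$ be the set of finite sums $\sum g_i^*g_i$ with $g_i\in M_d(\mathcal R)$, and write $\Sigma=\Sigma_1$. Let $\mathcal N$ be the set of finite products of elements $1+q^kx^*x$, $k\in\mathbb Z$. Let $\mathcal F$ be the skew field of fractions of the Noetherian domain $\mathcal A$.

### Previous results

Cimprič, Savchuk and Schmüdgen showed that positive elements need not lie in $\Sigma(\mathcal A)$, and proved the following. To my knowledge it is the best Positivstellensatz known for $\mathcal A$.

**Theorem** [CSS, Theorem 6]. *Let $f=f^*\in\mathcal A$ have degree divisible by $4$. Suppose that*

*(i) for every $q$-normal $X$ there is $\varepsilon_X>0$ with $f(X,X^*)\ge\varepsilon_X$ on $\mathcal D^\infty(X)$;*

*(ii) $f$ is elliptic: the symbol of its highest homogeneous component, a function on a circle, is strictly positive.*

*Then $bfb\in\Sigma(\mathcal A)$ for some $b\in\mathcal N$.*

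Its model, Schmüdgen's theorem for the Weyl algebra [S1], also assumes ellipticity.

For $q=1$ more is known. Going beyond Artin's theorem and Reznick's theorem [R], Scheiderer [Sch] proved that for every nonnegative $f$, the product $(1+x^*x)^Nf$ is a sum of squares for some $N$. Dritschel, Klep, McCullough and Volčič [DKMV] recently extended his sum-of-squares theorem for compact nonsingular surfaces to matrices.

### New results

Throughout, $q\neq1$.

**Theorem A.** *Let $f=f^*\in M_d(\mathcal A)$ satisfy (i), on $\mathcal D^\infty(X)^d$. Then $bfb\in\Sigma_d(\mathcal A)$ for some $b\in\mathcal N$.*

*Consequently, a hermitian $f\in M_d(\mathcal A)$ is positive if and only if for every $\varepsilon>0$ there is $b\in\mathcal N$ with $b(f+\varepsilon)b\in\Sigma_d(\mathcal A)$.*

The second theorem solves Hilbert's seventeenth problem for $\mathcal A$. It requires no strict positivity.

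**Theorem B.** *For $0\ne f=f^*\in\mathcal A$ the following are equivalent:*

*(a) $s^*fs\in\Sigma(\mathcal A)$ for some nonzero $s\in\mathcal A$;*

*(b) $f\in\Sigma(\mathcal F)$;*

*(c) the highest and the lowest nonzero homogeneous components of $f$ are positive.*

*Moreover, for every positive $f\in M_d(\mathcal A)$ there is a nonzero $s\in\mathcal A$ with $s^*fs\in\Sigma_d(\mathcal A)$.*

Homogeneity refers to total degree in $x,x^*$. Condition (c) is explicit. By (1) and Lemma 1 below, a nonzero positive homogeneous element has even degree, and
$$\sum_{|k|\le m}\alpha_kx^{*(m-k)}x^{m+k}\ \text{ is positive}\iff\sum_k\alpha_kq^{k^2/2}z^k\ge0\ \text{ for }|z|=1.$$

Some non-positive elements, such as $(x^*x)^2-3x^*x+1$, satisfy (c). Schmüdgen [S2, §4.1] observed a similar example in the Weyl algebra. He therefore proposed versions of Artin's theorem with extra conditions on the denominator.

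Say that $s\in\mathcal A$ *reflects positivity* if, for hermitian $h\in\mathcal A$, positivity of $s^*hs$ implies positivity of $h$. Schmüdgen's "second version" requires every vector functional to be a weak limit of sums of vector functionals coming from the range of $s$. Such an $s$ reflects positivity. The third theorem shows that this version fails for $\mathcal A$ with its well-behaved representations. So does the analogue of Scheiderer's theorem.

**Theorem C.** *There is a least real $c$ for which*
$$f=(x^*x)(xx^*)-x-x^*+c$$
*is positive. For this $c$, if $s\in\mathcal A$ and $s^*fs\in\Sigma(\mathcal A)$, then $s^*(f-\varepsilon)s$ is positive for some $\varepsilon>0$. Thus $s$ does not reflect positivity. In particular, $b^*fb\notin\Sigma(\mathcal A)$ for every nonzero $b\in\mathbb C[x^*x]$.*

The proof in [CSS] divides $f$ by a power of $1+x^*x$. It needs (ii) to keep the quotient strictly positive at infinity. We instead subtract one square $g^*g$ that accounts for all the growth of $f$. We choose the leading symbol of $g$ to be *outer*. This makes the construction of $g$ possible, and it allows $g^*g$ to be cut off near infinity with an arbitrarily small loss of positivity.

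## 2. Difference operators

Exchanging $x$ and $x^*$ replaces $q$ by $q^{-1}$ and preserves all the statements. So assume $q>1$, and put $r=q^{1/2}$.

Let $E$ be the $*$-algebra of finite sums $a=\sum_ka_k(t)u^k$ with *coefficients* $a_k\in\mathbb C(t)$, where
$$u\varphi(t)=\varphi(rt)u,\qquad t^*=t,\qquad u^*=u^{-1}.$$
As a skew Laurent polynomial ring over a field, $E$ is a left and right principal ideal domain. Setting $x=ut$ gives
$$x^{*i}x^j=r^{-(i(i-1)+j(j-1))/2}\,t^iu^{j-i}t^j.\tag{1}$$
This identifies $\mathcal A$ with $\bigoplus_kt^{|k|}\mathbb C[t^2]u^k$, and $x^*x$ with $t^2$. We also use the $*$-subalgebras
$$T=\bigoplus_k\mathbb C[t^{\pm1}]u^k,\qquad B=\bigoplus_kt^{|k|}\mathcal O\,u^k,\quad\text{where }\mathcal O=\mathbb C[t][\mathcal N^{-1}].$$

**Degree.** The degree of a rational function is the degree of its numerator minus that of its denominator. For $a\in M_d(E)$, let $\deg a$ be the largest degree of an entry of a coefficient of $a$, with $\deg0=-\infty$. Then $\deg ab\le\deg a+\deg b$ and $\deg a^*=\deg a$.

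Put $S=u^{-1}$. An element is *homogeneous of degree $j$* if it equals $H(S)t^j$ for a matrix Laurent polynomial $H$. This grades $M_d(T)$ and extends the grading of $\mathcal A$. Every element of $M_d(E)$ of degree at most $j$ is uniquely the sum of a homogeneous element of degree $j$ and an element of smaller degree. With $H^\sharp(z)=H(1/\bar z)^*$ we have
$$H(S)^*=H^\sharp(S),\qquad t^{-j}H(S)=H(r^{-j}S)\,t^{-j}.\tag{2}$$

**Representations.** Let $\lambda\in\mathbb R\setminus\{0\}$. Elements of $M_d(E)$ whose coefficients have no poles in $\mathbb R\setminus\{0\}$ act on all sequences $\xi:\mathbb Z\to\mathbb C^d$ by
$$(\pi_\lambda(a)\xi)(n)=\sum_ka_k(\lambda r^n)\,\xi(n+k).$$
On the space $c_{00}$ of finitely supported sequences this is a $*$-representation. For hermitian $a$ we write
$$a\ge0\quad\text{if}\quad\langle\pi_\lambda(a)\xi,\xi\rangle\ge0\ \text{ for all }\lambda\neq0,\ \xi\in c_{00}.$$
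A shift intertwines $\pi_\lambda$ and $\pi_{r\lambda}$, so it suffices to test $1\le|\lambda|\le r$. On $M_d(\mathcal A)$, multiplication by $(-1)^n$ intertwines $\pi_\lambda$ and $\pi_{-\lambda}$, so there $1\le\lambda\le r$ suffices.

The closure $X_\lambda$ of the weighted shift $\pi_\lambda(x)|_{c_{00}}$ is $q$-normal. Hence positive elements satisfy $f\ge0$. The converse is proved in Section 5.

**Lemma 1.** *If $0\ne a\in M_d(T)$ and $a\ge0$, then the highest and lowest homogeneous components of $a$ have even degree and are $\ge0$. Moreover, $t^mF(S)t^m\ge0$ if and only if $F(z)\ge0$ for $|z|=1$.*

*Proof.* If $a^{(j)}$ are the homogeneous components of $a$, then $\pi_\lambda(a)=\sum_j\lambda^j\pi_1(a^{(j)})$. Divide by $|\lambda|^j$ for the extreme index $j$, and let $\lambda\to\pm\infty$ or $\lambda\to\pm0$. This gives $(\pm1)^j\pi_1(a^{(j)})\ge0$ for both signs. Since $\pi_1(a^{(j)})\ne0$, the index $j$ is even.

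The last claim follows by Fourier transform, because $t^m$ acts bijectively on $c_{00}$. ∎

Let $\theta$ be the $*$-automorphism of $E$ with $\theta(t)=-t$ and $\theta(u)=-u$. Its fixed algebras are
$$E^\theta=\bigoplus_kt^{|k|}\mathbb C(t^2)u^k\subset\mathcal F,\qquad B^\theta=\bigoplus_kt^{|k|}\mathbb C[t^2][\mathcal N^{-1}]u^k.$$

**Lemma 2.** *Let $\mathcal R$ be $B$ or $E$. Every $\theta$-invariant element of $\Sigma_d(\mathcal R)$ lies in $\Sigma_d(\mathcal R^\theta)$.*

*Proof.* For $g\in M_d(\mathcal R)$ put $g_\pm=\frac12(g\pm\theta g)$. Then
$$\tfrac12\big(g^*g+\theta(g^*g)\big)=g_+^*g_++(ug_-)^*(ug_-),$$
and both $g_+$ and $ug_-$ are invariant. If $\mathcal R=B$, the $k$-th coefficient of $g_-$ is divisible by $t^{|k|+1}$, so $ug_-\in M_d(B)$. ∎

## 3. Bounded elements

For $a\in M_d(E)$ put
$$|a|_1=\sum_{k,\mu,\nu}\ \sup_{t\in\mathbb R}|(a_k)_{\mu\nu}(t)|.$$
A function in $\mathcal O$, or in $\mathbb C(t)$, that is nonnegative on $\mathbb R$ is a hermitian square in the same ring. Indeed, it can be written as $p/b^2$ with $b$ real and $p$ a nonnegative polynomial, and $p$ is a hermitian square.

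**Lemma 3.** *Let $\mathcal R$ be $B$ or $E$. If $a=a^*\in M_d(\mathcal R)$ and $|a|_1<\infty$, then $|a|_1+a\in\Sigma_d(\mathcal R)$.*

*Proof.* We have $a=\frac12\sum(e+e^*)$, where $e$ runs over the nonzero terms $\varphi(t)u^kE_{\mu\nu}$ of $a$ and the $E_{\mu\nu}$ are matrix units. With $\delta=\sup|\varphi|$,
$$\delta(2\delta+e+e^*)=(\delta+e)^*(\delta+e)+(\delta^2-e^*e).$$
The last bracket is a diagonal matrix of nonnegative functions, hence a hermitian square. Divide by $2\delta$ and sum over $e$. ∎

The next proof adapts the Fejér-mean argument used for strictly positive trigonometric polynomials; compare Dritschel's theorem in [DR, §5].

**Lemma 4.** *If $a\in M_d(B)$, $\deg a\le0$ and $a\ge0$, then $a+\varepsilon\in\Sigma_d(B)$ for every $\varepsilon>0$.*

*Proof.* Let $\mathcal G_L$ be the unital $*$-algebra of block matrices $(G_{ij})_{0\le i,j<L}$ whose blocks $G_{ij}\in M_d(t^{|i-j|}\mathcal O)$ are bounded on $\mathbb R$. Define the $*$-preserving linear map
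$$\Phi:\mathcal G_L\to M_d(B),\qquad\Phi(G)=\frac1L\sum_{i,j}u^{-i}G_{ij}u^j.$$
For $H\in\mathcal G_L$ we have $\Phi(H^*H)=\frac1L\sum_lh_l^*h_l$, where $h_l=u^{-l}\sum_jH_{lj}u^j\in M_d(B)$.

Take $G_{ij}(t)=a_{j-i}(r^it)$. Then $G\in\mathcal G_L$. For $t\neq0$ the matrix $G(t)$ is a compression of $\pi_t(a)$, so $G$ is positive semidefinite on $\mathbb R$. For large $L$,
$$\Phi(G)=\sum_k(1-|k|/L)\,a_ku^k.$$
Fix $L$ with $|a-\Phi(G)|_1<\varepsilon/2$.

Approximate the square root uniformly on $[0,\sup_t\|G(t)\|]$ by a real polynomial $p$, so closely that $H=p(G)$ satisfies $|\Phi(G-H^2)|_1<\varepsilon/2$. By Lemma 3, $\varepsilon+a-\Phi(H^2)\in\Sigma_d(B)$. Since also $\Phi(H^2)\in\Sigma_d(B)$, the lemma follows. ∎

## 4. Factorization at infinity

We use the matrix Fejér–Riesz theorem (see [DR, §2]):

> If a matrix Laurent polynomial $F_0$ is positive semidefinite on $|z|=1$ and $\det F_0\not\equiv0$, then $F_0=P^\sharp P$ for a square matrix polynomial $P$ with $\det P(z)\ne0$ for $|z|<1$.

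We call such a $P$ *outer*. Zeros of $\det P$ on the unit circle are allowed.

**Lemma 5.** *Let $F=F^*\in M_d(E)$ satisfy $\deg(F-P(S)^*P(S))<0$, with $P$ outer. For every $j\ge1$ there is $G\in M_d(T)$ with*
$$\deg(G-P(S))<0,\qquad\deg(F-G^*G)\le-j.$$

*Proof.* For $j=1$ take $G=P(S)$. Suppose $G$ works for $j$. Let $H(S)t^{-j}$ be the degree $-j$ part of $F-G^*G$; it is hermitian.

The zeros of $\det P^\sharp(z)$ in $\mathbb C^\times$ lie in $|z|\le1$. Those of $\det P(r^{-j}z)$ lie in $|z|\ge r^j>1$. Hence there are $\alpha,\beta\in\mathbb C[z^{\pm1}]$ with
$$\alpha\det P^\sharp(z)+\beta\det P(r^{-j}z)=1.$$
Put $H_1=\alpha\,\mathrm{adj}(P^\sharp)H$ and $H_2=\beta H\,\mathrm{adj}(P(r^{-j}z))$, and let $Z_i=H_i(S)t^{-j}$. By (2),
$$P(S)^*Z_1+Z_2P(S)=H(S)t^{-j}.$$
Averaging this equation with its adjoint shows that $Z=\frac12(Z_1+Z_2^*)$ satisfies $P(S)^*Z+Z^*P(S)=H(S)t^{-j}$. Since $\deg Z^*Z\le-2j\le-j-1$, the element $G+Z$ works for $j+1$. ∎

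For matrices, the leading symbol may be singular everywhere. The next lemma handles this.

**Lemma 6.** *Let $f\in M_d(T)$ and $f\ge\varepsilon>0$. There are $W\in GL_d(T)$ and an outer $P$ with*
$$\deg W\le0,\qquad\deg\big(W^*fW-P(S)^*P(S)\big)<0.$$

*Proof.* Let $\mathcal W=\{W\in GL_d(T):\deg W^*fW\le0\}$. It contains $t^{-m}I$ for large $m$.

Every $W\in\mathcal W$ has $\deg W\le0$. Otherwise, with $W'$ the highest component of $W$, the element $W^*(f-\varepsilon)W\ge0$ would have highest component $-\varepsilon W'^*W'\neq0$. This contradicts Lemma 1.

The ring $T_0=\{a\in T:\deg a\le0\}$ is a skew polynomial ring in $t^{-1}$ over $\mathbb C[u^{\pm1}]$, so it is Noetherian. Choose $W\in\mathcal W$ for which the right submodule $WT_0^d\subseteq T_0^d$ is maximal among those arising from $\mathcal W$. Let $F_0(S)$ be the degree zero part of $W^*fW$. By Lemma 1, $F_0\ge0$ on the circle. By the Fejér–Riesz theorem it remains to show that $\det F_0\not\equiv0$.

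Suppose $\det F_0\equiv0$. Since $\mathbb C[z^{\pm1}]$ is a principal ideal domain, some $V\in GL_d(\mathbb C[z^{\pm1}])$ has its last column in the kernel of $F_0$. Replace $W$ by $WV(S)$, which does not change $WT_0^d$.

Now all entries in the last row and column of $W^*fW$ have negative degree. The last diagonal entry is $\ge0$, so by Lemma 1 its degree is at most $-2$. Hence $W\,\mathrm{diag}(1,\dots,1,t)\in\mathcal W$. Its submodule is strictly larger, a contradiction. ∎

**Proposition 7.** *Let $f\in M_d(\mathcal A)$ and $f\ge\varepsilon>0$. Then $f=g^*g+h$ with $g,h\in M_d(B)$ such that:*

1. *$\deg h\le-2$, and all coefficients of $h$ vanish at $t=0$.*
2. *For every $\lambda\ne0$ and every $\xi\in\ell^2(\mathbb Z,\mathbb C^d)$ with $\pi_\lambda(g)\xi\in\ell^2$,*
$$\|\pi_\lambda(g)\xi\|^2+\langle\pi_\lambda(h)\xi,\xi\rangle\ge0.\tag{3}$$

*Proof.* **Construction of $g$.** Take $W,P$ from Lemma 6, and apply Lemma 5 to $W^*fW$ with $j$ large. Then $g_\infty=GW^{-1}\in M_d(T)$ satisfies $\deg(f-g_\infty^*g_\infty)\le-2$.

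The constant term $f^{(0)}$ of $f$ is a positive semidefinite matrix, by Lemma 1. Put
$$\omega=\big(1-(1+t^2)^{-K}\big)^K,\qquad g=\omega g_\infty+(1-\omega)\sqrt{f^{(0)}},\qquad h=f-g^*g.$$
The function $\omega$ vanishes to order $2K$ at $0$, and $\deg(1-\omega)=-2K$. So for large $K$, the element $\omega g_\infty$ lies in $M_d(B)$ and all its coefficients vanish at $0$. Also $\deg(g-g_\infty)\to-\infty$ as $K\to\infty$.

On $M_d(B)$ the map $a\mapsto a_0(0)$ is a $*$-homomorphism, and $a_k(0)=0$ for $k\neq0$. Thus for large $K$ assertion 1 holds, and
$$gW=P(S)+e,\qquad\deg e\le-1.\tag{4}$$

**Reduction of (3) to an approximation problem.** Fix $\lambda$ and omit $\pi_\lambda$ from the notation. On $c_{00}$ the left side of (3) equals $\langle f\xi,\xi\rangle\ge0$. Since $h\in M_d(B)$ and $\deg h\le-2$, the left side is continuous for the norm
$$\|\xi\|_g=\|g\xi\|+\|(1+t^2)^{-1/2}\xi\|.$$
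So it suffices to approximate the given $\xi$ in this norm by elements of $c_{00}$.

Let $\psi=\mathbf 1_{\{n\ge0\}}W^{-1}\xi$ and $\xi'=\xi-W\psi$. Then $\xi'(n)=0$ for $n\gg0$, and $\xi'(n)=\xi(n)$ for $n\ll0$. The coefficients of $g$ are bounded near $t=0$. Hence $g\xi'\in\ell^2$, and the truncations of $\xi'$ converge to $\xi'$ in $\|\cdot\|_g$. It remains to approximate $W\psi$, and we know that $gW\psi\in\ell^2$.

**Weighted estimates.** Put $\|\zeta\|_{(l)}^2=\sum_nr^{-2ln}|\zeta(n)|^2$. Let $\zeta$ be supported in $n\ge0$. The degree bounds on $e$ and $W$ give
$$\|e\zeta\|_{(l-1)}\le C_l\|\zeta\|_{(l)},\qquad\|W\zeta\|_{(1)}\le C\|\zeta\|_{(1)}.\tag{5}$$
Since $P$ is outer, $P(z)^{-1}=\sum_{j\ge0}R_jz^j$ converges in the unit disc, so $\sum_j\|R_j\|r^{-j}<\infty$. We have $\zeta=\sum_jR_jS^jP(S)\zeta$, the sum being finite in each coordinate. The operator $S^j$ multiplies $\|\cdot\|_{(l)}$ by $r^{-lj}$. Therefore
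$$\|\zeta\|_{(l)}\le C\|P(S)\zeta\|_{(l)}\qquad(l\ge1).\tag{6}$$

The sequence $\psi$ grows at most exponentially, so $\|\psi\|_{(l)}<\infty$ for some integer $l\ge1$. By (4) and (5), $P(S)\psi=gW\psi-e\psi$ has finite norm $\|\cdot\|_{(l-1)}$. If $l\ge2$, then (6) gives $\|\psi\|_{(l-1)}<\infty$. Descending to $l=1$, we obtain $P(S)\psi\in\ell^2$.

**Approximation.** Identify the $\ell^2$ sequences supported in $n\ge0$ with the Hardy space $(H^2)^d$, so that $S$ is multiplication by $z$. The space $P\,\mathbb C[z]^d$ contains $(\det P)\,\mathbb C[z]^d$. The latter is dense by Beurling's theorem, because a polynomial without zeros in the open disc is an outer function.

So there are $\psi_k\in c_{00}$, supported in $n\geq0$, with $\|P(S)(\psi_k-\psi)\|\to0$. By (4), (5) and (6),
$$\|W(\psi_k-\psi)\|_g\le\|P(S)(\psi_k-\psi)\|+C'\|\psi_k-\psi\|_{(1)}\le C''\|P(S)(\psi_k-\psi)\|\to0.$$
Since $W\psi_k\in c_{00}$, the proof is complete. ∎

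## 5. Proof of Theorem A

Apply (i) to the direct sum of the $X_\lambda$ over nonzero rational $\lambda$. By continuity in $\lambda$, we get $f\ge3\varepsilon$ for some $\varepsilon>0$. From here on we use only this inequality.

By Proposition 7, write $f-2\varepsilon=g^*g+h$. Fix an integer $K\ge\max(1,\deg g)$ and put
$$\chi_k=(1+q^{-k}t^2)^{-K},\qquad f_k=g^*\chi_k^2g+h\in M_d(B).$$
Then $\deg f_k\le0$.

**Claim.** *For some $k$ we have $f_k+\varepsilon\ge0$.*

Suppose not. Then there are $\lambda_k$ with $1\le|\lambda_k|\le r$ and unit vectors $\xi_k\in c_{00}$ such that
$$\|\pi_{\lambda_k}(\chi_kg)\xi_k\|^2+\langle\pi_{\lambda_k}(h)\xi_k,\xi_k\rangle<-\varepsilon.$$
Pass to a subsequence along which $\lambda_k\to\lambda$ and $\xi_k\to\xi$ weakly in $\ell^2$.

The coefficients of $h$ are continuous and vanish at $0$ and $\infty$. Hence $\pi_\lambda(h)$ is compact and depends norm-continuously on $\lambda$. So the second term converges to $\langle\pi_\lambda(h)\xi,\xi\rangle$.

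Since $\chi_k\to1$ locally uniformly, $\pi_{\lambda_k}(\chi_kg)\xi_k\to\pi_\lambda(g)\xi$ coordinatewise. By Fatou's lemma, $\pi_\lambda(g)\xi\in\ell^2$ and the left side of (3) is at most $-\varepsilon$. This contradiction proves the claim.

For such a $k$, Lemma 4 gives $f_k+2\varepsilon\in\Sigma_d(B)$. The function $1-\chi_k^2\in\mathcal O$ is nonnegative, so
$$f=(f_k+2\varepsilon)+g^*(1-\chi_k^2)g\in\Sigma_d(B).$$
By Lemma 2, $f=\sum g_i^*g_i$ with $g_i\in M_d(B^\theta)$. Since $\mathcal N$ is stable under $t\mapsto r^{\pm1}t$, there is $b\in\mathcal N$ with all $g_ib\in M_d(\mathcal A)$. Thus $bfb\in\Sigma_d(\mathcal A)$.

For the second assertion, let $f\ge0$; this holds in particular if $f$ is positive. We have just shown that for every $\varepsilon>0$ there is $b\in\mathcal N$ with $b(f+\varepsilon)b\in\Sigma_d(\mathcal A)$.

Conversely, suppose such $b$ exist. If $X$ is $q$-normal, then $\mathcal D^\infty(X)=\mathcal D^\infty(|X|)$ by [CSS, Lemma 1], so each $b\in\mathcal N$ acts bijectively on this space. Hence $f+\varepsilon$ is positive for all $\varepsilon>0$, and $f$ is positive. ∎

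In particular, **for elements of $M_d(\mathcal A)$, "positive" and "$\ge0$" are equivalent.**

## 6. Proof of Theorem B

Put $y=t^2=x^*x$ and $\kappa=y+y^{-1}$.

**Lemma 8.** *For every $C\ge0$ we have $\kappa-C\in\Sigma(\mathcal F)$.*

*Proof.* Choose $L\geq1$ with $Q:=q^{2L}\ge2C+1$, and put $U=u^{2L}$. Then $Uy=QyU$. Let $\varphi(y)=\kappa-C$ and $s=U^{-1}y+Uy^{-1}$, a nonzero element of $E^\theta$. We compute
$$s^*\varphi s=y^2\varphi(Qy)+y^{-2}\varphi(y/Q)+Q^{-2}\big(U\varphi U+U^{-1}\varphi U^{-1}\big)$$
and
$$U\varphi U+U^{-1}\varphi U^{-1}=(U+U^{-1})\kappa(U+U^{-1})+C(U-U^{-1})^*(U-U^{-1})-(Q+Q^{-1})\kappa-2C.$$
So $s^*\varphi s$ is an element of $\Sigma(E)$ plus the function
$$Q(y^3+y^{-3})-C(y^2+y^{-2})-Q^{-3}\kappa-2CQ^{-2}.$$
This function is nonnegative, because $y^3+y^{-3}\ge y^2+y^{-2}\ge\kappa\ge2$ and $Q\ge2C+1$. By Lemma 2, $s^*\varphi s\in\Sigma(\mathcal F)$. Finally, $s$ is invertible in $\mathcal F$. ∎

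**(a) ⇔ (b).** Finitely many elements of $\mathcal F$ have a common right denominator in $\mathcal A$.

**(a) ⇒ (c).** Let $f'$ and $s'$ be the highest components of $f$ and $s$. Since $T$ is a domain, $s'^*f's'$ is the highest component of $s^*fs\ge0$. By Lemma 1 it has even degree and is $\ge0$.

So we may write $f'=t^mF(S)t^m$ and $t^ms'=H(S)t^l$ with $H\ne0$. Lemma 1 gives $|H|^2F\ge0$ on the circle. Hence $F\ge0$ there, and $f'$ is positive. The same argument applies to the lowest components.

**(c) ⇒ (b).** Choose $N$ with $4N-2>\deg f$. Put $v=\kappa^{-N}$ and $\tilde f=f-v\kappa v$. The function $v\kappa v$ is $O(t^{2-4N})$ at $\infty$ and $O(t^{4N-2})$ at $0$. So $\tilde f$ has the same leading parts as $f$ at both points.

By (c) and Lemma 1, the highest component of $f$ is $t^mF(S)t^m$ with $F\not\equiv0$ and $F\ge0$ on the circle. Apply the Fejér–Riesz theorem and Lemma 5 to $t^{-m}\tilde ft^{-m}$. This gives $g_\infty\in T$ such that the coefficients of $\tilde f-g_\infty^*g_\infty$ are $O(t^{-4N})$ at $\infty$.

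The $*$-automorphism $t\mapsto t^{-1}$, $u\mapsto u^{-1}$ of $E$ exchanges $0$ and $\infty$ and preserves nonnegativity of symbols. So the same argument gives $g_0\in T$ such that the coefficients of $\tilde f-g_0^*g_0$ are $O(t^{4N})$ at $0$.

For large $K$, the element
$$g=(1+t^{2K})^{-1}(g_0+t^{2K}g_\infty)$$
satisfies both estimates. Thus the coefficients of $e=v^{-1}(\tilde f-g^*g)v^{-1}$ are bounded near $0$ and $\infty$. They have no poles in $\mathbb R\setminus\{0\}$, so $C:=|e|_1<\infty$. By Lemma 3,
$$f-v(\kappa-C)v=g^*g+v(e+C)v\in\Sigma(E).$$
The left side is $\theta$-invariant, so it lies in $\Sigma(\mathcal F)$ by Lemma 2. Lemma 8 now gives $f\in\Sigma(\mathcal F)$.

**Positive elements.** By Lemma 1, every nonzero positive element of $\mathcal A$ satisfies (c).

Now let $f\in M_d(\mathcal A)$ be positive. Hermitian forms over a skew field of characteristic $0$ can be diagonalized, so $V^*fV$ is diagonal for some $V\in GL_d(\mathcal F)$. Multiplying $V$ on the right by a common denominator, we may assume $V\in M_d(\mathcal A)$. The diagonal entries are then positive elements of $\mathcal A$, so they lie in $\Sigma(\mathcal F)$. Hence $f\in\Sigma_d(\mathcal F)$, and clearing denominators finishes the proof. ∎

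## 7. Proof of Theorem C

In $E$ we have
$$f=qt^4+c-rt\,u-t\,u^{-1}.$$
Let $\lambda>0$, $t_n=\lambda r^n$ and $\eta\in c_{00}$. The inequality $2|\eta(n)\eta(n+1)|\le|\eta(n)|^2+|\eta(n+1)|^2$ gives
$$\langle\pi_\lambda(f)\eta,\eta\rangle\ge\sum_n\big(qt_n^4-(1+r)t_n+c\big)|\eta(n)|^2.\tag{7}$$
So $f\ge0$ for large $c$. Testing on $\delta_n+\delta_{n+1}$ with $t_n$ small shows that $f\ge0$ forces $c>0$. The set of admissible $c$ is closed, so it has a least element $c>0$. We fix this value.

**Step 1: $f$ is irreducible in $E$.** The *width* of a nonzero element of $E$ is its largest exponent of $u$ minus its smallest. Width is additive under products, and the units are the elements of width $0$.

Since $f$ has width $2$, a proper factorization can be normalized to $f=(\alpha u+\beta)(1-\rho u^{-1})$ with $\alpha,\beta,\rho\in\mathbb C(t)^\times$. Comparing coefficients gives $\alpha=-rt$, $\beta=t/\rho$ and
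$$qt^4+c=\frac t{\rho(t)}+rt\,\rho(rt).\tag{8}$$
Comparing orders at $\infty$ and at $0$, and using $c\neq0$, we get
$$|\deg\rho|=3,\qquad|\mathrm{ord}_0\,\rho|=1.\tag{9}$$

Consider an orbit $r^{\mathbb Z}\tau\subset\mathbb C^\times$. Choose its representative $\tau$ so that $\rho$ has no zero or pole at $r^n\tau$ for $n\le0$. Put $\Pi_{-1}=1$ and $\Pi_n(t)=\rho(t)\rho(rt)\cdots\rho(r^nt)$. Then (8) gives
$$(qr^{4n}t^4+c)\,\Pi_n=r^nt\,\Pi_{n-1}+r^{n+1}t\,\Pi_{n+1}\qquad(n\ge0).$$
The coefficients on the right do not vanish at $\tau$. Hence $\min(\mathrm{ord}_\tau\Pi_{n-1},\mathrm{ord}_\tau\Pi_n)$ is independent of $n$. For $n=0$ this minimum is $0$. For large $n$ it is the sum of the orders of $\rho$ along the orbit.

Summing over all orbits gives $\deg\rho=\mathrm{ord}_0\,\rho$, which contradicts (9). So $f$ is irreducible, and $fE$ is a maximal right ideal.

**Step 2: a relation forced by any sum of squares.** Let $s^*fs=\sum g_i^*g_i$ with $s,g_i\in\mathcal A$. We may assume $s\ne0$. Write
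$$Efs+\sum_iEg_i=E\gamma,\qquad fs=w\gamma,\qquad g_i=w_i\gamma,$$
with $\gamma,w,w_i\in E$ and $\gamma\neq0$. In the skew field of fractions of $E$,
$$\gamma^*w^*f^{-1}w\gamma=s^*fs=\gamma^*\Big(\sum_iw_i^*w_i\Big)\gamma.$$
Hence $w^*f^{-1}w\in E$.

Suppose $w\notin fE$. By Step 1, $w\alpha+f\beta=1$ for some $\alpha,\beta\in E$. Expanding $f^{-1}=(w\alpha+f\beta)^*f^{-1}(w\alpha+f\beta)$ then shows that $f^{-1}\in E$, which is false.

So $w\in fE$, and therefore $s\in E\gamma$. Clearing denominators on the left gives
$$p(t)\,s=a\,fs+\sum_ib_ig_i,\qquad0\ne p\in\mathbb C[t],\quad a,b_i\in T.\tag{10}$$

**Step 3: $f$ is bounded away from zero on the range of $s$.** Suppose that $s^*(f-\varepsilon)s\ge0$ fails for every $\varepsilon>0$. Then there are $\lambda_k\in[1,r]$ and $\xi_k\in c_{00}$ such that the $\eta_k=\pi_{\lambda_k}(s)\xi_k$ are unit vectors and
$$\sum_i\|\pi_{\lambda_k}(g_i)\xi_k\|^2=\langle\pi_{\lambda_k}(f)\eta_k,\eta_k\rangle\to0.\tag{11}$$
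Pass to a subsequence along which $\lambda_k\to\lambda$ and $\eta_k\to\eta$ coordinatewise.

By the Cauchy–Schwarz inequality for the positive forms of $\pi_{\lambda_k}(f)$, we have $\pi_{\lambda_k}(f)\eta_k\to0$ coordinatewise. In particular $\pi_\lambda(f)\eta=0$.

Applying (10) to $\xi_k$ and passing to the limit gives $p(\lambda r^n)\eta(n)=0$ for all $n$. So $\eta$ has finite support. But $\pi_\lambda(f)\eta=0$ is a three-term recurrence whose first and last coefficients never vanish. Hence $\eta=0$.

Outside a finite set of indices $n$, independent of $k$, the weights in (7) are at least $c/2$. On that finite set the weights are bounded and $\eta_k(n)\to0$. Therefore
$$\liminf_k\,\langle\pi_{\lambda_k}(f)\eta_k,\eta_k\rangle\ge c/2,$$
which contradicts (11).

Thus $s^*(f-\varepsilon)s$ is positive for some $\varepsilon>0$. By minimality of $c$, the element $f-\varepsilon$ is not positive. So $s$ does not reflect positivity.

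Finally, let $0\ne b\in\mathbb C[x^*x]$. For all but countably many $\lambda$, the operator $\pi_\lambda(b)$ is a bijection of $c_{00}$. By continuity in $\lambda$, $b$ reflects positivity. Hence $b^*fb\notin\Sigma(\mathcal A)$. ∎
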